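\documentclass[12pt]{amsart}

\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand\nub{{\boldsymbol 0}}
\newcommand\ab{{\boldsymbol a}}
\newcommand\eb{{\boldsymbol e}}
\newcommand\ub{{\boldsymbol u}}
\newcommand\vb{{\boldsymbol v}}
\newcommand\wb{{\boldsymbol w}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\title{A short proof of Gordan's lemma up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

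\begin{document}

\begin{abstract}
We give a short proof of the equivariant Gordan's lemma, conjectured by Le and R\"omer and proved by Le: if a rational cone is generated by finitely many orbits of the infinite symmetric group, then so is its monoid of lattice points. The proof is an induction on the number of coordinates, and the only result it quotes is Carath\'eodory's theorem. It treats pointed and non-pointed cones together and gives an explicit bound on the size of the generators.
\end{abstract}

\maketitle

\section{Introduction}

Gordan's lemma is the basic finiteness statement that links cones to monoids. It says that if a cone is generated by finitely many integer vectors, then its monoid of lattice points is finitely generated too. Much of the theory of toric varieties and lattice polytopes rests on it; see \cite{BG}.

This note concerns the version of the lemma in which the ambient space is $\RR^{(\NN)}$ and generators are counted up to the action of the infinite symmetric group $\Sym$ (the definitions are in Section~\ref{s:prelim}). Finiteness of this kind is familiar from the theory of symmetric ideals \cite{AH,HS}. For cones and monoids it was studied by Kahle, Le and R\"omer \cite{KLR}, who compared a global object in the nonnegative orthant with the chain of its finite-dimensional truncations. Le and R\"omer then conjectured the following statement and proved it for nonnegative cones \cite[Conjecture~1.4, Theorem~6.1]{LR}. The general case is due to Le \cite[Theorem~6.1]{Le}.

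\begin{theorem}[Equivariant Gordan's lemma]\label{t:intro}
If a rational cone $C\subseteq\RR^{(\NN)}$ is $\Sym$-equivariantly finitely generated, then the monoid $C\cap\ZZ^{(\NN)}$ is normal and $\Sym$-equivariantly finitely generated.
\end{theorem}

Le's proof has several stages. A local equivariant Minkowski--Weyl theorem \cite[Theorem~3.3]{Le} is combined with biduality to obtain local-global principles for cones \cite[Theorems~4.1 and~4.3]{Le}. These give a principle for Hilbert bases of positive normal monoids \cite[Corollary~4.5]{Le}. The remaining monoids are handled by classifying the non-pointed symmetric cones \cite[Section~5]{Le}. Symmetric monoids have since been studied further in \cite{LRV1,LRV2}, the first of which we know only through the account in the second. We are not aware of another proof of the general case.

Our aim is to show that Theorem~\ref{t:intro} needs none of these stages. We give:
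\begin{itemize}
\item a one-page proof of the theorem, which also shows that if $G\subseteq\ZZ^r$ generates the cone up to symmetry, then the monoid is generated in $\ell_1$-norm at most $2r^2\|G\|$ (Theorem~\ref{t:Gordan});
\item as a supplement, a bound on the stability index of the local monoids that does not assume pointedness (Corollary~\ref{c:index}).
\end{itemize}

The proof merges two coordinates of the same sign, decomposes the resulting vector, and splits the coordinates again. These operations, and the use of the $\ell_1$-norm, go back to \cite[Sections~5 and~6]{LR}. The idea of finding the two coordinates by Carath\'eodory's theorem and counting is Le's \cite[Lemma~4.4]{Le}, and a two-term form of the splitting step occurs in the proof of \cite[Corollary~4.5]{Le}. What is new here is that two changes turn these operations into a complete induction. First, we merge the coordinates in each generator, so that the merged vector visibly belongs to the preceding local cone. This removes duality and the local-global principles. Second, we split arbitrary sums while preserving the norm of every summand, and never refer to irreducible elements. This removes Hilbert bases, positivity and the classification. In addition, one count of pairs replaces the successive choice of three indices in \cite[Lemma~4.4]{Le}. The duality and classification theorems of \cite{Le} have their own interest and are not reproved here.

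Section~\ref{s:prelim} fixes notation, and Section~\ref{s:Gordan} contains the whole proof. Section~\ref{s:local} deduces the stabilization of the local monoids, and Section~\ref{s:problem} poses a question about the bound.

\section{Symmetric cones and monoids}\label{s:prelim}

We use the terminology of \cite{Le}. Let $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The space $\RR^{(\NN)}$ consists of the real sequences $\ub=(u_i)_{i\in\NN}$ whose support $\supp(\ub)=\{i\mid u_i\neq0\}$ is finite. Its standard basis is $\eb_1,\eb_2,\dots$, and $\RR^n$ is the span of the first $n$ basis vectors. We put $\|\ub\|=\sum_i|u_i|$, and $\|G\|=\max_{\ub\in G}\|\ub\|$ for a finite nonempty set $G$. The symmetric groups $\Sym(n)$ and their union $\Sym$ act by permuting coordinates.

For $A\subseteq\RR^{(\NN)}$, let $\cone(A)$ be the set of finite nonnegative linear combinations of elements of $A$, with $\cone(\emptyset)=\{\nub\}$. A cone is \emph{rational} if it is generated by a subset of $\ZZ^{(\NN)}$. A monoid $M\subseteq\ZZ^{(\NN)}$ is \emph{normal} if it contains every $\ub\in\ZZ^{(\NN)}$ such that $k\ub\in M$ for some $k\in\NN$. A set $G$ is a \emph{$\Sym$-equivariant generating set} of a cone or monoid if the union $\Sym(G)$ of its orbits generates that cone or monoid. When a finite such $G$ exists, the cone or monoid is \emph{$\Sym$-equivariantly finitely generated}.

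If a cone $C$ with this property is rational, then each of its finitely many equivariant generators is a nonnegative combination of finitely many lattice points of $C$. We may therefore take $G\subseteq\ZZ^r$ for some $r\ge1$.

The one result we quote is \emph{Carath\'eodory's theorem} \cite[Theorem~1.55]{BG}: if $A\subseteq\RR^n$, then every element of $\cone(A)$ is a nonnegative combination of at most $n$ elements of $A$.

\section{Equivariant Gordan's lemma}\label{s:Gordan}

We prove Theorem~\ref{t:intro} in the following quantitative form.

\begin{theorem}\label{t:Gordan}
Let $G\subseteq\ZZ^r$ be finite with $\|G\|\ge 1$, and let $C=\cone(\Sym(G))$. Then $M=C\cap\ZZ^{(\NN)}$ is generated by its elements of norm at most $2r^2\|G\|$. In particular, $M$ is a $\Sym$-equivariantly finitely generated normal monoid.
\end{theorem}

The assumption $\|G\|\ge1$ excludes only the trivial cone $\{\nub\}$. For $n\geq1$ set
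\[
A_n=\Sym(G)\cap\RR^n,\qquad C_n=\cone(A_n),\qquad M_n=C_n\cap\ZZ^n .
\]
These sets are $\Sym(n)$-invariant and increase with $n$, and $M=\bigcup_nM_n$. By Carath\'eodory's theorem, every $\ub\in M_n$ can be written as
\begin{equation}\label{e:Car}
\ub=\lambda_1\ab_1+\dots+\lambda_k\ab_k
\quad\text{with } k\le n,\ \lambda_i\ge0,\ \ab_i\in A_n .
\end{equation}
Here $|\supp(\ab_i)|\le r$ and $\|\ab_i\|\le\|G\|$ for all $i$. For a given $n\ge2$, let $\tau$ be the transposition of $n-1$ and $n$, and let $\pi\colon\RR^n\to\RR^{n-1}$ be the linear map
\[
\pi(\ub)=(u_1,\dots,u_{n-2},u_{n-1}+u_n).
\]
The proof needs two lemmas, one to pass from $M_n$ to $M_{n-1}$ and one to come back.

\begin{lemma}[Merging]\label{l:merge}
Let $n>2r^2$ and $\ub\in M_n$. After a permutation of the $n$ coordinates, we have $u_{n-1}u_n\ge0$ and $\pi(\ub)\in M_{n-1}$.
\end{lemma}

\begin{proof}
Write $\ub$ as in \eqref{e:Car} and count ordered pairs $(p,q)\in[n]^2$. If $m$ of the entries $u_1,\dots,u_n$ are nonnegative, then at least $m^2+(n-m)^2\ge n^2/2$ pairs satisfy $u_pu_q\ge0$. The number of pairs such that $p=q$ or some $\supp(\ab_i)$ contains both $p$ and $q$ is at most
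\[
n+nr(r-1)\le nr^2<n^2/2 .
\]
So there are $p\ne q$ such that $u_pu_q\ge0$ and every $\ab_i$ vanishes at $p$ or at $q$. Permuting the coordinates of $\ub$ and of all $\ab_i$ together, we may take $(p,q)=(n-1,n)$. Then $\pi(\ab_i)$ is $\ab_i$ or $\tau(\ab_i)$, and hence lies in $A_{n-1}$. Therefore the integer vector $\pi(\ub)=\sum_i\lambda_i\pi(\ab_i)$ lies in $M_{n-1}$.
\end{proof}

\begin{lemma}[Splitting]\label{l:split}
Let $\ub\in\ZZ^n$ satisfy $u_{n-1}u_n\ge0$, and suppose that $\pi(\ub)=\vb_1+\dots+\vb_l$ with $\vb_j\in M_{n-1}$. Then $\ub=\wb_1+\dots+\wb_l$ with $\wb_j\in M_n$ and $\|\wb_j\|=\|\vb_j\|$ for all $j$.
\end{lemma}

\begin{proof}
Let $c_j$ be the $(n-1)$-th coordinate of $\vb_j$, which may have either sign. As each $t_j$ runs through the integers between $0$ and $c_j$ inclusive, the sum $\sum_jt_j$ runs through a set of consecutive integers. This set contains $0$ and $\sum_jc_j=u_{n-1}+u_n$. It therefore contains $u_n$, since $u_{n-1}u_n\ge0$. Choose such $t_j$ with $\sum_jt_j=u_n$, and put
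\[
\wb_j=\vb_j+t_j(\eb_n-\eb_{n-1}).
\]
Then $\sum_j\wb_j=\pi(\ub)+u_n(\eb_n-\eb_{n-1})=\ub$. The integer vector $\wb_j$ lies on the segment from $\vb_j$ to $\tau(\vb_j)=\vb_j+c_j(\eb_n-\eb_{n-1})$. Both endpoints are in $C_n$, so $\wb_j\in M_n$. Finally, $\|\wb_j\|=\|\vb_j\|$ because $|c_j-t_j|+|t_j|=|c_j|$.
\end{proof}

The theorem now follows by induction.

\begin{proof}[Proof of Theorem~\ref{t:Gordan}]
Put $b=2r^2\|G\|$. We show for all $n\ge2r^2$ that each $\ub\in M_n$ is a sum of elements of $M_n$ of norm at most $b$.

For $n=2r^2$ we use the classical argument for Gordan's lemma. By \eqref{e:Car},
\[
\ub=\sum_i\lfloor\lambda_i\rfloor\ab_i+\vb,
\qquad\text{where}\quad
\vb=\sum_i(\lambda_i-\lfloor\lambda_i\rfloor)\ab_i .
\]
The vector $\vb$ is integral and lies in $C_n$. It has norm at most $n\|G\|=b$, as does each $\ab_i$.

Let $n>2r^2$. The claim is unaffected by permuting coordinates, so by Lemma~\ref{l:merge} we may assume that $u_{n-1}u_n\ge0$ and $\pi(\ub)\in M_{n-1}$. By induction, $\pi(\ub)$ is a sum of elements of $M_{n-1}$ of norm at most $b$. Lemma~\ref{l:split} turns this into the required decomposition of $\ub$.

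Thus $M=\bigcup_nM_n$ is generated by its elements of norm at most $b$. Such an element has at most $b$ nonzero entries, so its orbit meets the finite set $\{\vb\in M\cap\ZZ^b\mid\|\vb\|\le b\}$. This set therefore generates $M$ equivariantly. Normality holds because $k\ub\in C$ with $k\in\NN$ implies $\ub\in C$.
\end{proof}

\section{Stabilization of the local monoids}\label{s:local}

The proof above never compares $C_n$ with $C\cap\RR^n$. This comparison is the step of \cite[Theorem~4.1]{Le} that uses duality, and it is made there for $n\ge2r$. We record a direct argument by Fourier--Motzkin elimination, and then use it to obtain the local form of Theorem~\ref{t:Gordan}.

\begin{proposition}\label{p:saturated}
Let $G$ be any subset of $\RR^r$, and define $C$, $A_n$ and $C_n$ as in Section~\ref{s:Gordan}. Then $C\cap\RR^n=C_n$ for all $n\ge2r-1$.
\end{proposition}

\begin{proof}
Since $C=\bigcup_nC_n$, it suffices to show that $C_{n+1}\cap\RR^n\subseteq C_n$ for all $n\ge2r-1$. Let $\ub=\sum_i\lambda_i\ab_i\in\RR^n$ with $\lambda_i>0$ and $\ab_i\in A_{n+1}$. Let $c_i$ be the $(n+1)$-th coordinate of $\ab_i$, and put $s=\sum_{c_i>0}\lambda_ic_i=-\sum_{c_j<0}\lambda_jc_j$. If $s=0$, then all $\ab_i$ lie in $A_n$. Otherwise
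\[
\ub=\sum_{c_i=0}\lambda_i\ab_i+\sum_{c_i>0>c_j}\frac{\lambda_i\lambda_j}{s}\,(c_i\ab_j-c_j\ab_i).
\]
The first sum lies in $C_n$. In a term of the second sum, the supports of $\ab_i$ and $\ab_j$ both contain $n+1$. They cover at most $2r-2$ elements of $[n]$, so both miss some $k\in[n]$. The transposition of $k$ and $n+1$ fixes $c_i\ab_j-c_j\ab_i$ and moves $\ab_i$ and $\ab_j$ into $A_n$. Hence this term lies in $C_n$ as well.
\end{proof}

\begin{corollary}\label{c:index}
In the setting of Theorem~\ref{t:Gordan}, suppose that $M_{2r^2}$ is generated by elements of norm at most $b$; one may always take $b=2r^2\|G\|$. Then $\Sym(n)(M_m)$ generates $M_n$ whenever $n\ge m\ge\max\{2r^2,b\}$.
\end{corollary}

\begin{proof}
The inductive step in the proof of Theorem~\ref{t:Gordan} is valid for any $b$, so $M_n$ is generated by elements of norm at most $b$. Since $b\le m$, each of them is moved by some element of $\Sym(n)$ into $C\cap\ZZ^m$. This set equals $M_m$ by Proposition~\ref{p:saturated}.
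\end{proof}

For $n\ge r$ we have $A_n=\Sym(n)(G)$, so our $M_n$ are the monoids of \cite[Proposition~6.2]{Le}. When $C$ is pointed, $b$ can be taken to be the largest norm in the Hilbert basis of $M_{2r^2}$. Corollary~\ref{c:index} then gives that proposition and \cite[Corollary~6.3]{Le}, with $2r^2$ in place of $3r^2$.

\section{A further problem}\label{s:problem}

We have not tried to optimize the factor $2r^2$ in Theorem~\ref{t:Gordan}. It cannot be omitted altogether.

\begin{example}
Let $G=\{\eb_1+\dots+\eb_r\}$ with $r\ge2$, so that $\|G\|=r$. Every nonzero element of $M$ is nonnegative and has at least $r$ nonzero entries. The vector $\eb_1+\dots+\eb_{2r-1}$ lies in $M$, being a positive multiple of the sum of all elements of $A_{2r-1}$. Its norm is less than $2r$, so it is not a sum of two nonzero elements of $M$. Every generating set of $M$ therefore contains a vector of norm $2r-1$.
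\end{example}

\begin{problem}
Let $\beta(r)$ be the least number such that, for every $G$ as in Theorem~\ref{t:Gordan}, the monoid $M$ is generated by elements of norm at most $\beta(r)\|G\|$. We have shown that $2-1/r\le\beta(r)\le2r^2$. Determine the order of growth of $\beta(r)$.
\end{problem}

\end{document}
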